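\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Indep}{\operatorname{Indep}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bff}{\mathbf{f}^{(\lambda)}}
\newcommand{\step}[2]{\medskip\noindent\textit{\underline{Step #1:} #2}}

\newtheorem{utheorem}{Theorem}
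\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicities and resolutions of higher order Verma modules]{From weights to multiplicities: bases, characters and\\ BGG resolutions of all higher order Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a complex Kac--Moody algebra, not necessarily symmetrizable. Khare and Teja showed that every highest weight $\fg$-module $V$ has the same weights as a ``higher order Verma module'' $\MM(\lambda,\HH_V)$, and wrote these as a union of weight-sets of parabolic Verma modules. We lift this union of weights to a union of bases. The result is a cancellation-free formula for all weight multiplicities of all $\MM(\lambda,\HH)$, and hence the optimal upper bound for the multiplicities of an arbitrary $V$ in terms of its holes $\HH_V$.

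We then obtain a Weyl--Kac type character formula and a minimal BGG resolution for every $\MM(\lambda,\HH)$; both were known only in special cases. The Verma modules in the resolution are counted by the cohomology of a simplicial complex, as in Hochster's formula. The basis and character formulas extend to Borcherds--Kac--Moody algebras. Finally, we prove BGG reciprocity in the higher order parabolic categories $\OO^\HH$ over every semisimple $\fg$, and show that the notion of standard filtration used over $\mathfrak{sl}_2^{\oplus n}$ has to be weakened for this.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field in this paper is $\CC$. Except where stated, $\fg=\fn^-\oplus\fh\oplus\fn^+$ is the Lie algebra defined by the Chevalley--Serre relations of a generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$, with $I$ finite. Symmetrizability is not assumed. We write $e_i,f_i,\alpha_i^\vee$ for the Chevalley generators, $\alpha_i$ for the simple roots (so $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$), and $U:=U\fn^-$. The Weyl group $W$ has length function $\ell$, dot-action $\bullet$, and parabolic subgroups $W_J$. The set of nodes occurring in a reduced word for $w$ is $\supp w$. The Verma module $M(\lambda)=Uv_\lambda$ has simple quotient $L(\lambda)$, and
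\[
\ch M(\lambda)=e^\lambda/R,\qquad R:=\prod_{\alpha>0}(1-e^{-\alpha})^{\dim\fg_\alpha}.
\]

The theorems in Section~\ref{Smain} can be read right after Definition~\ref{Dholes}.

\subsection{Weights}

The weights of all simple modules $L(\lambda)$ were found by Khare \cite{Kh} and Dhillon--Khare \cite{DK}. Khare and Teja \cite{KT} then treated all quotients of Verma modules, using the following notions.

\begin{defn}[\cite{KT}]\label{Dholes}
Call $H\subseteq I$ \emph{independent} if $a_{ij}=0$ for all $i\neq j$ in $H$, and let $\Indep(J)$ be the set of independent subsets of $J$. For $\lambda\in\fh^*$, put
\[
J_\lambda:=\{i\in I:\langle\lambda,\alpha_i^\vee\rangle\in\Z_{\geq0}\},\qquad
m_i:=\langle\lambda,\alpha_i^\vee\rangle+1,\qquad
\bff_H:=\prod_{h\in H}f_h^{m_h},
\]
where $H\in\Indep(J_\lambda)$. The \emph{holes} of a module $M(\lambda)\twoheadrightarrow V$ are the members of
\[
\HH_V:=\{H\in\Indep(J_\lambda):\bff_HV_\lambda=0\}.
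\]
For $\HH\subseteq\Indep(J_\lambda)$, the \emph{higher order Verma module} and the set of \emph{transversals} are
\[
\MM(\lambda,\HH):=M(\lambda)\Big/\sum_{H\in\HH}U\bff_Hv_\lambda,\qquad
\fJ(\lambda,\HH):=\{J\subseteq J_\lambda:J\cap H\neq\emptyset\ \ \forall H\in\HH\}.
\]
The choice $\HH=\{\{j\}:j\in J\}$ gives the parabolic Verma module $M(\lambda,J)$.
\end{defn}

\begin{theorem}[Khare--Teja {\cite[Theorem A and Section 3]{KT}}]\label{TKT}
For every nonzero module $M(\lambda)\twoheadrightarrow V$,
\begin{equation}\label{EKT}
\wt V=\wt\MM(\lambda,\HH_V)=\bigcup_{J\in\fJ(\lambda,\HH_V)}\wt M(\lambda,J).
\end{equation}
\end{theorem}

Pal and Teja \cite{PT} have since carried holes and weight-formulas over to Borcherds--Kac--Moody algebras. These formulas decide which weight spaces are nonzero. Our aim is to strengthen \eqref{EKT} so that it also sees their dimensions.

\subsection{Characters}

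For parabolic Verma modules, characters and BGG resolutions are classical; in non-symmetrizable type they rest on work of Kumar \cite{Ku1,Ku2}. Beyond these modules, \cite[Section 7]{KT} finds both in three situations:
\begin{enumerate}
\item the minimal holes are pairwise orthogonal;
\item $J_\lambda$ is independent;
\item the minimal holes have size at most $2$, and those of size $2$ share an isolated node.
\end{enumerate}
It also computes the character of $\MM(0,\{\{1,3\},\{2\}\})$ over $\mathfrak{sl}_4$. A resolution of this module is left open there, as are characters and resolutions in general. On the Borcherds side, \cite{PT,PST} compute characters for certain matrices with negative diagonal, of rank two or of ``negative type $A$''. The June 2026 paper \cite{PST} names among its motivations the search for character formulas, even conjectural ones, for higher order Verma modules. We prove such a formula for all of them.

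\subsection{Distributivity, and the sources of the method}

Our proofs rest on one fact: the submodules $M(s_i\bullet\lambda)\subseteq M(\lambda)$, $i\in J_\lambda$, generate a distributive lattice. They therefore behave like the principal ideals $(x_i)$ of a polynomial ring, and $\MM(\lambda,\HH)$ behaves like a Stanley--Reisner ring.

For symmetrizable $\fg$, this fact follows from a known property of the canonical basis of Kashiwara and Lusztig \cite{Ka1,Ka2,Lu}: it is compatible with the left ideals $Uf_i^n$. (See also \cite{Ma} for ``good bases'' in finite type.) The consequences for holes do not seem to have been drawn. We deduce distributivity for all $A$ from Kumar's resolution, by sorting Weyl group elements according to their support. Allowing non-symmetrizable $A$ is also what lets us reach Borcherds algebras.

Some further ideas are borrowed. Alternating sums over Weyl group elements of given support, and the accompanying exact ``Tits complexes'', occur in the work of Orlik--Schraen \cite{OS} on locally analytic Steinberg representations. Related modules in category $\OO$ are studied by Qian \cite[Section 2.2]{Qi}. Our modules $\St(\lambda,F)$ are Kac--Moody analogues of these. The shape of Theorem~\ref{TC} is modeled on Hochster's formula \cite{Ho}, and Lemma~\ref{Lchain} is a linear-algebra form of a result of J\'onsson \cite{Jo}.

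\section{Main results}\label{Smain}

\begin{defn}\label{Dgood}
A basis $\BB$ of $U$ consisting of weight vectors is \emph{good} if every left ideal $Uf_i^n$ ($i\in I$, $n\geq0$) is spanned by a subset of $\BB$. For $b\in\BB$ and $\lambda\in\fh^*$, put
\[
\varepsilon_i(b):=\max\{n:b\in Uf_i^n\},\qquad
J_\lambda(b):=\{i\in J_\lambda:\varepsilon_i(b)\leq\langle\lambda,\alpha_i^\vee\rangle\}.
\]
For $J\subseteq J_\lambda$, let $\BB(\lambda,J):=\{b\in\BB:J\subseteq J_\lambda(b)\}$.
\end{defn}

Thus $\BB(\lambda,J)$ projects to a basis of $M(\lambda,J)$. Our first theorem says that the union in \eqref{EKT} can be taken before passing to weights.

\begin{utheorem}\label{TA}
For every generalized Cartan matrix, $U$ has a good basis $\BB$. Fix one, and let $\lambda\in\fh^*$ and $\HH\subseteq\Indep(J_\lambda)$.
\begin{enumerate}
\item The map $b\mapsto bv_\lambda$ sends
\begin{equation}\label{Eunion}
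\BB(\lambda,\HH):=\bigcup_{J\in\fJ(\lambda,\HH)}\BB(\lambda,J)
\end{equation}
bijectively onto a basis of $\MM(\lambda,\HH)$, and sends the rest of $\BB$ to zero.
\item The diagonal map $\MM(\lambda,\HH)\to\bigoplus_{J\in\fJ(\lambda,\HH)}M(\lambda,J)$ is injective.
\item For a nonzero module $M(\lambda)\twoheadrightarrow V$ and $\mu\in\fh^*$, let $d_\mu$ be the number of elements of weight $\mu-\lambda$ in $\BB(\lambda,\HH_V)$. Then
\begin{equation}\label{Ebounds}
\min(1,d_\mu)\ \leq\ \dim V_\mu\ \leq\ d_\mu.
\end{equation}
The upper bound is attained, for all $\mu$ at once, by a module with the same highest weight and holes as $V$.
\end{enumerate}
\end{utheorem}

\begin{remark}
In these terms, Theorem~\ref{TKT} says that $V_\mu=0$ if and only if $d_\mu=0$. Its forward inclusion is the case $d_\mu=0$ of the upper bound, and our proof does not use it. The lower bound in \eqref{Ebounds} is its reverse inclusion, which we quote from \cite{KT}. No formula in $\lambda$ and $\HH_V$ can give $\dim V_\mu$ for all $V$: over $\mathfrak{sl}_3$, neither $M(0)$ nor $M(0)/M(s_1s_2s_1\bullet0)$ has a hole.
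\end{remark}

We next compute the numbers $d_\mu$ without reference to $\BB$.

\begin{defn}
Given $\HH\subseteq\Indep(J_\lambda)$ and $K\subseteq J_\lambda$, define simplicial complexes and integers
\[
\Sigma:=\{F\subseteq J_\lambda:H\not\subseteq F\ \ \forall H\in\HH\},\qquad
\Sigma|_K:=\{F\in\Sigma:F\subseteq K\},\qquad
c_\HH(K):=\sum_{F\in\Sigma|_K}(-1)^{|F|}.
\]
For $F\subseteq J_\lambda$, let $\St(\lambda,F)$ be the image of $\bigcap_{i\in F}Uf_i^{m_i}v_\lambda$ in $M(\lambda,J_\lambda\setminus F)$. Here the empty intersection is $M(\lambda)$.
\end{defn}

\begin{utheorem}\label{TB}
For all $\fg$, $\lambda\in\fh^*$ and $\HH\subseteq\Indep(J_\lambda)$, the module $\MM(\lambda,\HH)$ has a finite filtration with subquotients $\St(\lambda,F)$, one for each $F\in\Sigma$. Moreover,
\begin{equation}\label{Echar}
\ch\MM(\lambda,\HH)=\frac1R\sum_{w\in W_{J_\lambda}}(-1)^{\ell(w)}\,c_\HH(\supp w)\,e^{w\bullet\lambda}.
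\end{equation}
\end{utheorem}

Up to sign, $c_\HH(K)$ is the reduced Euler characteristic of $\Sigma|_K$. The next theorem replaces it by the reduced cohomology $\widetilde H^\bullet$ with complex coefficients. As usual, $\widetilde H^{-1}(\{\emptyset\})=\CC$.

\begin{utheorem}\label{TC}
For all $\fg$, $\lambda\in\fh^*$ and $\HH\subseteq\Indep(J_\lambda)$ with $\emptyset\notin\HH$, there is an exact sequence of $\fg$-modules
\[
\cdots\longrightarrow E_2\longrightarrow E_1\longrightarrow E_0\longrightarrow\MM(\lambda,\HH)\longrightarrow0,
\]
whose terms are the finite direct sums of Verma modules
\begin{equation}\label{Eterms}
E_p=\bigoplus_{w\in W_{J_\lambda}}M(w\bullet\lambda)\otimes\widetilde H^{\ell(w)-p-1}(\Sigma|_{\supp w}).
\end{equation}
This resolution is minimal: as $\fh$-modules,
\begin{equation}\label{Ehomology}
H_p(\fn^-,\MM(\lambda,\HH))\cong\bigoplus_{w\in W_{J_\lambda}}\CC_{w\bullet\lambda}\otimes\widetilde H^{\ell(w)-p-1}(\Sigma|_{\supp w}).
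\end{equation}
\end{utheorem}

Theorems~\ref{TB} and~\ref{TC} answer the first two of the closing questions of \cite{KT}. For finite-dimensional simple modules, \eqref{Ehomology} is Kostant's theorem. For $\fg=\mathfrak{sl}_2^{\oplus n}$ and $\lambda=0$, it is Hochster's formula.

\medskip
Now let $A$ be a \emph{Borcherds--Kac--Moody matrix} on a finite set $I$. This is a real matrix in which each node is \emph{real} ($a_{ii}=2$) or \emph{imaginary} ($a_{ii}\leq0$). For $i\neq j$ one requires that $a_{ij}\leq0$, that $a_{ij}\in\Z$ if $i$ is real, and that $a_{ij}=0$ if and only if $a_{ji}=0$. We again define $\fg$ by the Chevalley--Serre relations. Thus $U$ is generated by the $f_i$, subject to
\begin{equation}\label{ESerre}
(\operatorname{ad}f_i)^{1-a_{ij}}f_j=0\quad(i\text{ real},\ j\neq i),\qquad [f_i,f_j]=0\quad(a_{ij}=0),
\end{equation}
and $W$ is generated by the $s_i$ with $i$ real.

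Following \cite{PT}, holes now carry exponents. Call $\bn\in\Z_{\geq0}^I$ \emph{admissible} for $\lambda$ if its support is independent and $2\langle\lambda,\alpha_i^\vee\rangle=(n_i-1)a_{ii}$ whenever $n_i>0$. Then $f^\bn v_\lambda$ is a maximal vector, where $f^\bn:=\prod_if_i^{n_i}$. For a set $\HH$ of admissible exponents, put
\[
\MM(\lambda,\HH):=M(\lambda)\Big/\sum_{\bn\in\HH}Uf^\bn v_\lambda.
\]
By Dickson's lemma we may take $\HH$ finite. For $\cA\subseteq\HH$, let $\bn_\cA$ be the coordinatewise maximum of $\cA$, with $\bn_\emptyset=0$. Let $F_\cA$ be the set of real nodes in its support, and put $\gamma_\cA:=\sum_{i\text{ imaginary}}(\bn_\cA)_i\,\alpha_i$.

\begin{utheorem}\label{TD}
For every Borcherds--Kac--Moody matrix, $U$ has a good basis $\BB$. For $\lambda$ and $\HH$ as above, the elements $b\in\BB$ with $(\varepsilon_i(b))_{i\in I}\not\geq\bn$ for all $\bn\in\HH$ project to a basis of $\MM(\lambda,\HH)$, and
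\begin{equation}\label{EBKM}
\ch\MM(\lambda,\HH)=\frac1R\sum_{\substack{\cA\subseteq\HH\\ \supp\gamma_\cA\ \mathrm{independent}}}\ \ \sum_{\substack{u\in W\\ \supp u=F_\cA}}(-1)^{|\cA|+\ell(u)-|F_\cA|}\,e^{u\bullet(\lambda-\gamma_\cA)}.
\end{equation}
\end{utheorem}

Our last result is for semisimple $\fg$. For $\HH\subseteq\Indep(I)$, the category $\OO^\HH$ of \cite{KT} consists of the objects of $\OO$ on which $\prod_{h\in H}f_h$ is locally nilpotent for every $H\in\HH$. BGG reciprocity in $\OO^\HH$ is proved in \cite{KT} over $\mathfrak{sl}_2^{\oplus n}$, and the general case is posed there as a question. For $K\subseteq I$, put $\HH_K:=\{H\cap K:H\in\HH\}$.

\begin{utheorem}\label{TE}
Let $\fg$ be semisimple, $\HH\subseteq\Indep(I)$, and $L(\lambda)\in\OO^\HH$. The projective cover $P^\HH(\lambda)$ of $L(\lambda)$ in $\OO^\HH$ has a filtration with subquotients $\MM(\mu,\HH_K)$, where $\mu\in W\bullet\lambda$ and $K\subseteq J_\mu$ meets every $H\in\HH$. The pair $(\mu,K)$ contributes $[\St(\mu,J_\mu\setminus K):L(\lambda)]$ subquotients. In particular,
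\begin{equation}\label{Erec}
\#\{\text{subquotients of highest weight }\mu\}=[\MM(\mu,\HH_{J_\mu}):L(\lambda)].
\end{equation}
\end{utheorem}

In the language of \cite[Section 6.2]{KT}, this filtration is \emph{weakly} standard. Proposition~\ref{Pweak} shows that a standard filtration in the stronger sense need not exist.

\begin{remark}[Quotients of $\fg$]
Theorem~\ref{TKT} also covers quotients $\fg'$ of a Kac--Moody algebra $\fg$ by ideals meeting $\fh$ trivially. A highest weight $\fg'$-module is a $\fg$-module with the same holes, so \eqref{Ebounds} applies to it. The exact formula \eqref{Echar} cannot extend to a quotient with strictly smaller $\fn^-$. Indeed, for $\lambda=0$ and $\HH=\{\{i\}:i\in I\}$ it is the denominator identity, which determines $\ch U$ from $A$.
\end{remark}

\subsection{Organization}
Sections~\ref{SA}--\ref{SE} prove Theorems~\ref{TA}--\ref{TE}, in order. All of them depend on Proposition~\ref{Pkey}. A linear algebra lemma is proved in Appendix~\ref{App}.

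\section{Theorem \ref{TA}: The weight-formula as a union of bases}\label{SA}

Fix $\lambda\in\fh^*$. For $i\in J_\lambda$ and $F,J\subseteq J_\lambda$, abbreviate
\[
S:=J_\lambda,\qquad M:=M(\lambda),\qquad M_i:=Uf_i^{m_i}v_\lambda,\qquad M_F:=\bigcap_{i\in F}M_i,\qquad N_J:=\sum_{j\in J}M_j.
\]
Thus $M_\emptyset=M$, $N_\emptyset=0$, and $M(\lambda,J)=M/N_J$.

\subsection{Sorting the BGG resolution by supports}

Let $w\in W_S$ and $i\in S$ satisfy $\ell(s_iw)>\ell(w)$. Then $w^{-1}\alpha_i^\vee$ is a positive coroot supported in $S$, so
\begin{equation}\label{Estep}
s_iw\bullet\lambda=w\bullet\lambda-k\alpha_i,\qquad k=\langle\lambda+\rho,w^{-1}\alpha_i^\vee\rangle\in\Z_{>0}.
\end{equation}
Hence $\lambda-w\bullet\lambda$ is a sum of at least $\ell(w)$ simple roots, and its support is exactly $\supp w$. In particular, $w\mapsto w\bullet\lambda$ is injective on $W_S$.

\begin{theorem}[Kumar \cite{Ku1}; see also {\cite[Chapter IX]{Ku2}}]\label{TKumar}
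Let $A$ be any generalized Cartan matrix, and let $\nu$ be dominant integral. The maximal integrable module $L^{\max}(\nu)=M(\nu,I)$ has a resolution by $\fg$-modules whose term in degree $p$ is $\bigoplus_{\ell(w)=p}M(w\bullet\nu)$.
\end{theorem}

The Levi subalgebra on $S$ is the direct sum of the Kac--Moody algebra of $(a_{ij})_{i,j\in S}$ and a central subalgebra. Apply Theorem~\ref{TKumar} to it, and then apply parabolic induction, which is exact. This gives a resolution $C$ of $M/N_S$ with
\[
C_p=\bigoplus_{w\in W_S,\ \ell(w)=p}M(w\bullet\lambda).
\]
We need only one property of its differential. A component $d_{y,w}:M(w\bullet\lambda)\to M(y\bullet\lambda)$ can be nonzero only if $w\bullet\lambda\leq y\bullet\lambda$, and so
\begin{equation}\label{Esupp}
d_{y,w}\neq0\quad\implies\quad\supp y\subseteq\supp w.
\end{equation}

For disjoint $F,J\subseteq S$, define
\[
C(F,J):=\bigoplus_{F\subseteq\supp w\subseteq F\cup J}M(w\bullet\lambda),\qquad
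T(F,J):=\bigcap_{i\in F}\frac{M_i+N_J}{N_J}\ \subseteq\ M/N_J,
\]
with $T(\emptyset,J)=M/N_J$. By \eqref{Esupp}, $C(\emptyset,F\cup J)$ is a subcomplex of $C$, and $C(F,J)$ is a quotient complex of it. For $J\subseteq J'\subseteq S\setminus F$ there are natural maps $C(F,J)\hookrightarrow C(F,J')$ and $T(F,J)\to T(F,J')$.

\begin{lemma}\label{Lbase}
The complex $C(\emptyset,J)$ is a resolution of $M/N_J$, via the projection from $C_0=M$.
\end{lemma}

\begin{proof}
Let $U_J\subseteq U$ be the subalgebra generated by the $f_j$, $j\in J$. For a weight module $X$, let $X^J$ be the sum of its weight spaces with weights in $\lambda-\sum_{j\in J}\Z_{\geq0}\alpha_j$. This is an exact functor to $U_J$-modules. So $C^J$ is a resolution of $U_Jv_\lambda/\sum_{j\in J}U_Jf_j^{m_j}v_\lambda$.

Now $M(w\bullet\lambda)^J$ equals $U_Jv_{w\bullet\lambda}$ if $\supp w\subseteq J$, and is zero otherwise. Hence multiplication identifies $U\otimes_{U_J}C^J$ with $C(\emptyset,J)$. By the PBW theorem $U$ is a free right $U_J$-module, and the lemma follows.
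\end{proof}

\begin{prop}\label{Pkey}
Let $F,J\subseteq S$ be disjoint.
\begin{enumerate}
\item The homology of $C(F,J)$ is concentrated in degree $|F|$, where it is isomorphic to $T(F,J)$. For fixed $F$, these isomorphisms commute with the natural maps for $J\subseteq J'$.
\item For $j\in S\setminus(F\cup J)$, the following sequence is exact:
\begin{equation}\label{Eses}
0\to T(F\cup\{j\},J)\to T(F,J)\to T(F,J\cup\{j\})\to0.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For $F=\emptyset$, part (1) is Lemma~\ref{Lbase}. Assume (1) for a set $F$ of size $r$ and all $J$, and fix $j\in S\setminus F$. We prove (2) for $F$, and (1) for $F':=F\cup\{j\}$.

For $J\subseteq S\setminus F'$ there is a short exact sequence of complexes
\[
0\to C(F,J)\to C(F,J\cup\{j\})\to C(F',J)\to0.
\]
The first two have homology only in degree $r$. The third vanishes in degrees $\leq r$, because $\ell(w)\geq|\supp w|$. The long exact sequence therefore shows that $C(F',J)$ has homology only in degree $r+1$, and that
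\[
0\to H_{r+1}(C(F',J))\to T(F,J)\to T(F,J\cup\{j\})\to0
\]
is exact. The surjection here is the natural map. Its kernel is the intersection of $T(F,J)$ with $(M_j+N_J)/N_J$, which is $T(F',J)$. This gives \eqref{Eses} and the isomorphism in (1) for $F'$. Compatibility with enlarging $J$ follows from the naturality of connecting homomorphisms.
\end{proof}

Iterating \eqref{Eses}, we see that $M_F=T(F,\emptyset)$ surjects onto every $T(F,J)$. In particular,
\begin{equation}\label{ESt}
\St(\lambda,F)=T(F,S\setminus F).
\end{equation}
Each weight occurs in only finitely many summands of $C$. Taking Euler characteristics gives
\begin{equation}\label{EchT}
\ch T(F,J)=\frac1R\sum_{F\subseteq\supp w\subseteq F\cup J}(-1)^{\ell(w)-|F|}e^{w\bullet\lambda}.
\end{equation}

\subsection{Adapted bases}

We state distributivity for an arbitrary exact functor. Here it will be a weight space functor, and Section~\ref{SE} uses another.

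\begin{prop}\label{Pbasis}
Let $\Phi$ be an exact functor to vector spaces, defined on a category of $\fg$-modules that contains $M$ and is closed under subquotients and finite direct sums. For each $G\subseteq S$, choose a family $Y_G$ in $\Phi(M_G)\subseteq\Phi(M)$ that lifts a basis of $\Phi(\St(\lambda,G))$. Then $\bigsqcup_GY_G$ is a basis of $\Phi(M)$. Moreover, $\Phi(M_F)$ is spanned by the $Y_G$ with $G\supseteq F$, and $\Phi(N_J)$ by the $Y_G$ with $G\cap J\neq\emptyset$.
\end{prop}

\begin{proof}
We claim that for disjoint $F,J$, the $Y_G$ with $F\subseteq G\subseteq S\setminus J$ together map to a basis of $\Phi(T(F,J))$. Induct on $|S\setminus(F\cup J)|$. If $F\cup J=S$, the claim follows from \eqref{ESt}. Otherwise choose $j\in S\setminus(F\cup J)$ and apply $\Phi$ to \eqref{Eses}. By induction, the families with $j\in G$ give a basis of the left term, and those with $j\notin G$ give a basis of the right term. This proves the claim.

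Taking $J=\emptyset$ gives the assertions on $\Phi(M)$ and $\Phi(M_F)$. Finally, $\Phi(N_J)=\sum_{j\in J}\Phi(M_j)$ by exactness.
\end{proof}

Call a finite family of subspaces of a finite-dimensional vector space \emph{split} if the space has a basis such that each subspace is spanned by a subset of it.

\begin{lemma}\label{Lchain}
Let $\mathcal X$ be a finite family of subspaces of a finite-dimensional space, and let $\mathcal C$ be a nonempty chain of subspaces. If $\mathcal X\cup\{Z\}$ is split for every $Z\in\mathcal C$, then $\mathcal X\cup\mathcal C$ is split.
\end{lemma}

The proof is in Appendix~\ref{App}. The next lemma holds for Borcherds--Kac--Moody algebras as well.

\begin{lemma}\label{Lmonomial}
If $\bn\in\Z_{\geq0}^I$ has independent support $H$, then $U\prod_{h\in H}f_h^{n_h}=\bigcap_{h\in H}Uf_h^{n_h}$.
\end{lemma}

\begin{proof}
The corresponding equality of ideals holds in the polynomial ring $\CC[f_h:h\in H]$. By the PBW theorem, $U$ is a free right module over this ring.
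\end{proof}

\subsection{Proof of Theorem \ref{TA}}

We construct $\BB$ one weight space $U_\beta$ at a time. Number the nodes $1,\dots,|I|$, and let $\mathcal C_i$ be the finite chain of subspaces $(Uf_i^n)_\beta$, $n\geq1$. Consider the following statement, for $0\leq r\leq|I|$:
\begin{quote}
the chains $\mathcal C_1,\dots,\mathcal C_r$, together with any one member from each remaining chain, form a split family.
\end{quote}
Given positive integers $n_i$, there is a dominant integral weight with $m_i=n_i$ for all $i$. Proposition~\ref{Pbasis}, applied to a weight space of its Verma module, gives the statement for $r=0$. Lemma~\ref{Lchain} passes from $r$ to $r+1$. The case $r=|I|$ yields a good basis $\BB$.

Now identify $U$ with $M(\lambda)$. By Lemma~\ref{Lmonomial}, $U\bff_H$ is spanned by those $b\in\BB$ with $H\cap J_\lambda(b)=\emptyset$. So the kernel of $M(\lambda)\to\MM(\lambda,\HH)$ is spanned by the $b$ with $J_\lambda(b)\notin\fJ(\lambda,\HH)$. A subset of $J_\lambda$ containing a transversal is itself a transversal, and hence
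\begin{equation}\label{EBH}
\BB(\lambda,\HH)=\{b\in\BB:J_\lambda(b)\in\fJ(\lambda,\HH)\}.
\end{equation}
This proves (1). Since $N_J$ is spanned by $\BB\setminus\BB(\lambda,J)$, the intersection of the $N_J$ over all transversals $J$ is spanned by $\BB\setminus\BB(\lambda,\HH)$. This proves (2).

For (3), note that $V$ is a quotient of $\MM(\lambda,\HH_V)$, so (1) gives the upper bound. It is attained by $\MM(\lambda,\HH_V)$. The holes of this module include those of $V$ by definition, and there are no others because $V$ is a quotient of it. Finally, if $d_\mu>0$ then $\mu\in\wt M(\lambda,J)$ for some transversal $J$. Hence $\mu\in\wt V$ by the reverse inclusion in Theorem~\ref{TKT}, proved in \cite[Section 3.2]{KT}.\qed

\begin{remark}
For symmetrizable $\fg$, one can take $\BB$ to be the canonical basis at $q=1$. Then our $\varepsilon_i$ is Kashiwara's $\varepsilon_i^*$. So $d_\mu$ counts the elements $b$ of weight $\mu-\lambda$ in the crystal $B(\infty)$ such that every hole contains a node $h$ with $\varepsilon_h^*(b)\leq\langle\lambda,\alpha_h^\vee\rangle$.
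\end{remark}

\begin{example}\label{ExA3}
Let $\fg=\mathfrak{sl}_4$, $\lambda=0$ and $\HH=\{\{1,3\},\{2\}\}$. The minimal transversals are $\{1,2\}$ and $\{2,3\}$. Their parabolic Verma modules are multiplicity-free, with weights $-a\alpha_1-b\alpha_2-c\alpha_3$ for $0\leq a\leq b\leq c$ and for $a\geq b\geq c\geq0$, respectively. The two bases overlap in $\BB(0,I)$, which consists of one vector of weight $0$. Thus the multiplicity in $\MM(0,\HH)$ is $2$ if $a=b=c\geq1$, and is $1$ at every other weight. This agrees with the PBW computation in \cite[Section 7]{KT}.
\end{example}

\section{Theorem \ref{TB}: The character formula}\label{SB}

\begin{proof}[Proof of Theorem \ref{TB}]
Applying Proposition~\ref{Pbasis} to all weight spaces gives a basis $\bigsqcup_GY_G$ of $M$. For an upper-closed family $\mathcal U$ of subsets of $S$, the submodule $M_{\mathcal U}:=\sum_{G\in\mathcal U}M_G$ has basis $\bigsqcup_{G\in\mathcal U}Y_G$. By Lemma~\ref{Lmonomial}, the kernel of $M\to\MM(\lambda,\HH)$ is $\sum_{H\in\HH}M_H$. This is $M_{\mathcal U}$ for $\mathcal U=2^S\setminus\Sigma$.

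Add the faces of $\Sigma$ to $\mathcal U$ one at a time, in order of decreasing size. The family stays upper-closed. From the bases, the subquotient created by adding $F$ is
\[
M_F\Big/\sum_{G\supsetneq F}M_G\ =\ M_F/(M_F\cap N_{S\setminus F})\ \cong\ \St(\lambda,F).
\]
This is the required filtration. By \eqref{ESt} and \eqref{EchT},
\[
R\cdot\ch\MM(\lambda,\HH)=\sum_{F\in\Sigma}\ \sum_{\substack{w\in W_S\\ F\subseteq\supp w}}(-1)^{\ell(w)-|F|}e^{w\bullet\lambda}.
\]
Interchanging the sums gives \eqref{Echar}.
\end{proof}

\begin{example}
If $\HH=\{\{j\}:j\in J\}$, then $c_\HH(K)$ is $1$ for $K\subseteq J$ and $0$ otherwise. So \eqref{Echar} is the usual formula for $\ch M(\lambda,J)$.

In Example~\ref{ExA3}, $\Sigma=\{\emptyset,\{1\},\{3\}\}$ and $c_\HH(K)=1-|K\cap\{1,3\}|$. The numerator is supported on $1$, $s_2$, and the $14$ elements involving both $s_1$ and $s_3$. These are the $16$ terms found in \cite{KT} for $\lambda=0$, now obtained for every dominant integral $\lambda$.

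In type $D_4$, take $\lambda$ dominant integral, and let the holes be the central node and the three pairs of leaves. Then $c_\HH(I)=-2$. So the coefficients in the numerator need not be $0$ or $\pm1$.
\end{example}

\section{Theorem \ref{TC}: BGG resolutions, by simplicial cohomology}\label{SC}

\begin{proof}[Proof of Theorem \ref{TC}]
We build a large complex of Verma modules with the right homology, and then cancel its redundant summands.

\step{1}{Construction of a complex $D$.}
Order $S$. In the exterior algebra on generators $x_i$ ($i\in S$), let $x_G$ be the ordered product over $G\subseteq S$. For $K\subseteq S$, let $\Lambda(K)$ be the quotient of this algebra by the ideal spanned by the $x_G$ with $G\notin\Sigma|_K$. Let $\delta$ be left multiplication by $\sum_ix_i$. Then $(\Lambda(K),\delta)$ is the augmented cochain complex of $\Sigma|_K$, graded by $|G|$, and
\[
H^k(\Lambda(K))=\widetilde H^{k-1}(\Sigma|_K).
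\]

On $C\otimes\Lambda(S)$, place $M(w\bullet\lambda)\otimes x_G$ in degree $\ell(w)-|G|$. Give it the differential $d=\delta+\partial$, where $\delta$ acts on the second factor and
\[
\partial(m\otimes x_G):=(-1)^{|G|}\sum_yd_{y,w}(m)\otimes x_G,\qquad m\in M(w\bullet\lambda).
\]
The summands with $G\not\subseteq\supp w$ form a subcomplex, by \eqref{Esupp}. The quotient complex is
\[
D=\bigoplus_{w\in W_S}M(w\bullet\lambda)\otimes\Lambda(\supp w).
\]
Since $|G|\leq|\supp w|\leq\ell(w)$ here, $D_p=0$ for $p<0$. Each $D_p$ involves only elements with $\ell(w)\leq p+|S|$, so it is a finite direct sum of Verma modules.

\step{2}{The homology of $D$ lies in degree $0$, and has character $\ch\MM(\lambda,\HH)$.}
The summands with $|G|\geq k$ form a subcomplex $D^k$, and this is a finite filtration. Up to the sign of the differential, $D^k/D^{k+1}$ is the direct sum of the complexes $C(G,S\setminus G)$ over $G\in\Sigma$ of size $k$, with degrees lowered by $k$. By Proposition~\ref{Pkey}, each of these has homology only in degree $0$, equal to $\St(\lambda,G)$. The assertion follows from the long exact sequences and Theorem~\ref{TB}.

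\step{3}{Cancellation.}
For each $K$, choose a graded decomposition
\[
\Lambda(K)=X(K)\oplus Q(K)\oplus\delta Q(K),
\]
where $\delta$ is injective on $Q(K)$, and $X(K)$ is a space of cocycles mapping isomorphically onto the cohomology. Put $\mathbf X:=\bigoplus_wM(w\bullet\lambda)\otimes X(\supp w)$, and define $\mathbf Q$ likewise. Consider the $\fg$-module map
\[
\theta:\mathbf X_p\oplus\mathbf Q_p\oplus\mathbf Q_{p+1}\to D_p,\qquad(x,q,q')\mapsto x+q+dq'.
\]
Give both sides the finite increasing filtration by $\ell(w)$. Since $\delta$ preserves $\ell(w)$ and $\partial$ lowers it, $\theta$ is filtered. Its associated graded map is the bijection $(x,q,q')\mapsto x+q+\delta q'$. So $\theta$ is an isomorphism with filtered inverse.

It follows that $\mathbf Q\oplus d\mathbf Q$ is an exact subcomplex of $D$. The quotient $E$ has the same homology as $D$, and $E_p\cong\mathbf X_p$ is given by \eqref{Eterms}. Moreover, $dx=\partial x$ for $x\in\mathbf X$. Hence the differential of $E$ strictly lowers $\ell(w)$.

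\step{4}{Identifying $H_0(E)$.}
Suppose $w$ contributes to $E_0$. Then $\Sigma|_{\supp w}$ has a face of size $\ell(w)\geq|\supp w|$, so it is the full simplex on $\supp w$. This has no reduced cohomology unless $w=1$. Thus $E_0=M(\lambda)$, and $V:=H_0(E)$ is a quotient of $M(\lambda)$ with the character of $\MM(\lambda,\HH)$.

For $H\in\HH$, the weight space of $M(\lambda)$ containing $\bff_Hv_\lambda$ is a line, as $H$ is independent. This weight does not occur in $\MM(\lambda,\HH)$, so it does not occur in $V$. Therefore $V$ is a quotient of $\MM(\lambda,\HH)$. Their characters agree, so they are isomorphic.

\step{5}{Minimality.}
The complex $E$ is a free $U$-resolution, so $E/\fn^-E$ computes the $\fn^-$-homology. For $y\neq w$, any homomorphism $M(w\bullet\lambda)\to M(y\bullet\lambda)$ has image in $\fn^-M(y\bullet\lambda)$, because the highest weights differ. By Step 3, the differential of $E/\fn^-E$ is zero. This gives \eqref{Ehomology}.
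\end{proof}

\begin{example}
Take $\fg$ and $\HH$ as in Example~\ref{ExA3}, with $\lambda$ dominant integral. Then $\Sigma|_K$ is $\{\emptyset\}$, a point, or two points, according as $|K\cap\{1,3\}|$ is $0$, $1$ or $2$. We obtain
\[
0\to E_5\to E_4\to E_3\to E_2\to M(s_2\bullet\lambda)\oplus M(s_1s_3\bullet\lambda)\to M(\lambda)\to\MM(\lambda,\HH)\to0.
\]
For $p\geq2$, $E_p$ is the sum of the $M(w\bullet\lambda)$ with $\supp w=I$ and $\ell(w)=p+1$. The modules $E_0,\dots,E_5$ have $1,2,4,5,3,1$ summands. For $\lambda=0$, this is the resolution sought in \cite{KT}.
\end{example}

\section{Theorem \ref{TD}: Borcherds--Kac--Moody algebras, by approximation}\label{SD}

The relations \eqref{ESerre} see only the zero pattern of the imaginary rows of $A$. This lets us approximate $U$ by Kac--Moody enveloping algebras, which are in general not symmetrizable.

\begin{proof}[Proof of Theorem \ref{TD}]
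For an integer $N\geq1$, define a generalized Cartan matrix $A^{(N)}$ as follows. Keep the real rows of $A$. In each imaginary row, replace the diagonal entry by $2$ and every nonzero off-diagonal entry by $-N$. Let $U^{(N)}$ be the enveloping algebra of the negative part of its Kac--Moody algebra, and identify the two root lattices via the simple roots.

\step{1}{The basis.}
The algebra $U^{(N)}$ is the quotient of $U$ by the relations $(\operatorname{ad}f_i)^{N+1}f_j=0$, for $i$ imaginary and $j$ adjacent to $i$. These have height $N+2$. So $U\to U^{(N)}$ is bijective on weight spaces of height at most $N$, and there it matches up the left ideals generated by each $f_i^n$. Applying Theorem~\ref{TA} to each weight space, with $N$ large, gives a good basis $\BB$ of $U$. The assertion on the basis of $\MM(\lambda,\HH)$ now follows from Lemma~\ref{Lmonomial}.

Put $U[\bn]:=\bigcap_iUf_i^{n_i}$, and define $U^{(N)}[\bn]$ similarly. The space $U[\bn]$ is spanned by the $b$ with $(\varepsilon_i(b))_i\geq\bn$. By inclusion--exclusion,
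\begin{equation}\label{Eincl}
\ch\MM(\lambda,\HH)=e^\lambda\sum_{\cA\subseteq\HH}(-1)^{|\cA|}\ch U[\bn_\cA].
\end{equation}

\step{2}{The Weyl group elements that survive as $N\to\infty$.}
Fix $\cA$, and write $\bn=\bn_\cA$. Its support is $F=F_\cA\sqcup F'$, where $F'=\supp\gamma_\cA$. Choose a dominant integral weight $\nu$ for $A^{(N)}$ with $\langle\nu,\alpha_i^\vee\rangle+1=n_i$ for $i\in F$. For $w$ in the Weyl group of $A^{(N)}$, write $\beta(w)=\sum_j\beta_j(w)\alpha_j:=\nu-w\bullet\nu$. By \eqref{EchT} with $J=\emptyset$,
\begin{equation}\label{EUN}
\ch U^{(N)}[\bn]=\ch U^{(N)}\cdot\sum_{\supp w=F}(-1)^{\ell(w)-|F|}e^{-\beta(w)}.
\end{equation}
For $i\in F$ we have the recursion
\begin{equation}\label{Erecursion}
\beta(s_iw)=\beta(w)+\Big(n_i-\sum_ja^{(N)}_{ij}\beta_j(w)\Big)\alpha_i.
\end{equation}

Let $w$ have support $F$, with $\beta(w)$ of height at most $N/2$. Consider a terminal segment $s_iy$ of a reduced word for $w$, with $i$ imaginary. If $\supp y$ contained a neighbor of $i$, then \eqref{Erecursion} would give
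\[
\beta_i(s_iy)+\beta_i(y)=n_i+\sum_{j\neq i}|a^{(N)}_{ij}|\,\beta_j(y)>N.
\]
By \eqref{Estep}, both terms on the left are at most $\beta_i(w)\leq N/2$, a contradiction. So every imaginary letter is non-adjacent to all letters on its right. Hence each imaginary letter occurs only once, $F'$ is independent, and
\[
w=u\,s_{F'},\qquad\text{where}\quad s_{F'}:=\prod_{i\in F'}s_i,\quad\supp u=F_\cA.
\]

\step{3}{Passing to the limit.}
Conversely, suppose $F'$ is independent. The parabolic subgroup on $F_\cA$ is the same Coxeter group for $A$ and for $A^{(N)}$. The elements $us_{F'}$ with $\supp u=F_\cA$ are distinct, have support $F$, and have length $\ell(u)+|F'|$. We claim that
\[
\beta(us_{F'})=\lambda-u\bullet(\lambda-\gamma_\cA),\qquad u\in W_{F_\cA},
\]
where the dot-action is that of $A$. Both sides equal $\gamma_\cA$ at $u=1$. Both also satisfy \eqref{Erecursion} for $i\in F_\cA$, since the real rows of $A$ and $A^{(N)}$ agree and admissibility gives $n_i=\langle\lambda,\alpha_i^\vee\rangle+1$. This proves the claim.

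Now compare terms of height at most $N/2$ in \eqref{EUN}, and let $N\to\infty$. We get $\ch U[\bn_\cA]=0$ if $F'$ is not independent, and otherwise
\[
e^\lambda\ch U[\bn_\cA]=\frac1R\sum_{\supp u=F_\cA}(-1)^{\ell(u)-|F_\cA|}e^{u\bullet(\lambda-\gamma_\cA)}.
\]
Substituting in \eqref{Eincl} yields \eqref{EBKM}.
\end{proof}

\section{Theorem \ref{TE}: BGG reciprocity over every semisimple Lie algebra}\label{SE}

In this section $\fg$ is semisimple, and $P(\lambda)$ is the projective cover of $L(\lambda)$ in $\OO$.

\subsection{Truncation functors}

We use two facts from \cite[Section 6.1]{KT}. First, $\OO^\HH$ is closed under subquotients, finite direct sums, restricted duals $X\mapsto X^\vee$, and tensoring with finite-dimensional modules. Hence each $X\in\OO$ has a largest quotient $Z_\HH X$ in $\OO^\HH$, and $P^\HH(\lambda)=Z_\HH P(\lambda)$. Second,
\[
Z_\HH M(\mu)=\MM(\mu,\HH_{J_\mu}).
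\]
The functor $Z_\HH$ commutes with tensoring by a finite-dimensional module $L$. Indeed, $(Z_\HH X)\otimes L$ and $Z_\HH(X\otimes L)$ both represent the functor $Y\mapsto\Hom_\fg(X,Y\otimes L^*)$ on $\OO^\HH$.

For $\HH=\{\{j\}:j\in J\}$ one gets the parabolic category $\OO^{\mathfrak p_J}$, and we write $Z_J$. Thus $Z_JM(\mu)$ is $M(\mu,J)$ if $J\subseteq J_\mu$, and zero otherwise. Rocha-Caridi's reciprocity theorem (\cite{Ro}, \cite[Theorem 9.8]{Hu}) gives
\begin{equation}\label{ERocha}
\ch Z_JP(\lambda)=\sum_{\mu\in W\bullet\lambda}[Z_JM(\mu):L(\lambda)]\,\ch Z_JM(\mu),
\end{equation}
where both sides vanish if $J\not\subseteq J_\lambda$.

Let $\cT$ be the upper-closed family of subsets of $I$ that meet every $H\in\HH$. Define integers $\kappa_J$, $J\in\cT$, recursively by requiring $\sum_{J\in\cT,\,J\subseteq K}\kappa_J=1$ for all $K\in\cT$. For $K\notin\cT$ this sum is empty. If $K\subseteq J_\mu$, then by \eqref{EBH} an element $b$ lies in $\BB(\mu,\HH_K)$ if and only if $K\cap J_\mu(b)\in\cT$. So Theorem~\ref{TA} gives
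\begin{align}
\MM(\mu,\HH_K)&\cong\operatorname{im}\Big(M(\mu)\to\bigoplus_{J\in\cT,\,J\subseteq K}M(\mu,J)\Big),\label{Eimage}\\
\ch\MM(\mu,\HH_K)&=\sum_{J\in\cT,\,J\subseteq K}\kappa_J\ch M(\mu,J).\label{Ekappa}
\end{align}

\begin{lemma}\label{Lproj}
For all $\lambda\in\fh^*$, we have $\ch Z_\HH P(\lambda)=\sum_{J\in\cT}\kappa_J\ch Z_JP(\lambda)$.
\end{lemma}

\begin{proof}
For $X\in\OO$, put $\eta(X):=[Z_\HH X]-\sum_{J\in\cT}\kappa_J[Z_JX]$ in the Grothendieck group of $\OO$. This is additive on direct sums. It vanishes on Verma modules by \eqref{Ekappa}, and hence on their tensor products with finite-dimensional modules.

For large $n$, the module $M(\lambda+n\rho)\otimes L(n\rho)$ is the direct sum of $P(\lambda)$ and of modules $P(\mu)$ with $\mu>\lambda$; see \cite[Sections 3.8--3.10]{Hu}. Apply $\eta$, and take the component with the central character of $\lambda$. This writes $-\eta(P(\lambda))$ as a sum of terms $\eta(P(\mu))$ with $\lambda<\mu\in W\bullet\lambda$. Descending induction on this finite orbit gives $\eta(P(\lambda))=0$.
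\end{proof}

\subsection{Proof of Theorem \ref{TE}}

Put $P:=P(\lambda)$. List $W\bullet\lambda$ as $\mu_1,\dots,\mu_n$, so that $\mu_a>\mu_b$ implies $a<b$. The functor
\[
\Phi(Y):=\Hom_\fg(P,Y^\vee)^*
\]
on $\OO$ is covariant and exact, and $\dim\Phi(Y)=[Y:L(\lambda)]$.

\step{1}{A functorial filtration.}
For a quotient $Q$ of $P$, let $Q_k$ be the submodule generated by the weight spaces $Q_{\mu_1},\dots,Q_{\mu_k}$, and put $\gr_kQ:=Q_k/Q_{k-1}$. Then $Q_0=0$ and $Q_n=Q$. A surjection $Q\to Q'$ induces surjections on all $\gr_k$.

The composition factors of $Q/Q_{k-1}$ are among the $L(\mu_a)$ with $a\geq k$, so this module has no weight above $\mu_k$. Hence $X_k(Q):=(Q/Q_{k-1})_{\mu_k}$ is killed by $\fn^+$, and there is a natural surjection
\begin{equation}\label{Egr}
M(\mu_k)\otimes X_k(Q)\twoheadrightarrow\gr_kQ.
\end{equation}
None of $\mu_1,\dots,\mu_{k-1}$ is a weight of $M(\mu_k)^\vee$. Using $\Hom_\fg(Y,M(\mu)^\vee)=((Y/\fn^-Y)_\mu)^*$, we get natural isomorphisms
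\[
\Hom_\fg(Q,M(\mu_k)^\vee)=\Hom_\fg(Q/Q_{k-1},M(\mu_k)^\vee)=X_k(Q)^*.
\]
The largest submodule of $M(\mu_k)^\vee$ in $\OO^{\mathfrak p_J}$ is $(Z_JM(\mu_k))^\vee$. So these isomorphisms identify $X_k(P)\to X_k(Z_JP)$ with $\Phi(M(\mu_k))\to\Phi(Z_JM(\mu_k))$.

\step{2}{The parabolic layers.}
For $Q=Z_JP$, the map \eqref{Egr} factors through a surjection
\begin{equation}\label{EgrJ}
Z_JM(\mu_k)\otimes\Phi(Z_JM(\mu_k))\twoheadrightarrow\gr_kZ_JP.
\end{equation}
By \eqref{ERocha}, the characters of the two sides have the same sum over $k$. So every map \eqref{EgrJ} is an isomorphism.

\step{3}{The layers of $Z_\HH P$.}
For $J\in\cT$ we have $\OO^{\mathfrak p_J}\subseteq\OO^\HH$, so $Z_JP$ is a quotient of $Z_\HH P$. Fix $k$, write $\mu=\mu_k$, and let $I_k$ be the image of the composite
\[
M(\mu)\otimes\Phi(M(\mu))\twoheadrightarrow\gr_kP\twoheadrightarrow\gr_kZ_\HH P\longrightarrow\bigoplus_{J\in\cT}\gr_kZ_JP.
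\]
By Steps 1 and 2, the $J$th component of this composite is the tensor product of the projections $M(\mu)\to Z_JM(\mu)$ and $\Phi(M(\mu))\to\Phi(Z_JM(\mu))$.

Take the basis $\bigsqcup_{G\subseteq J_\mu}Y_G$ of $\Phi(M(\mu))$ from Proposition~\ref{Pbasis}; here $|Y_G|=[\St(\mu,G):L(\lambda)]$. The $Y_G$ with $J\subseteq J_\mu\setminus G$ map to a basis of $\Phi(Z_JM(\mu))$, and the others map to zero. Thus the composite is a direct sum of maps, one for each basis vector. For a vector in $Y_{J_\mu\setminus K}$, that map is the one in \eqref{Eimage}. Therefore
\begin{equation}\label{Elayer}
I_k\cong\bigoplus_{K\in\cT,\,K\subseteq J_\mu}\MM(\mu,\HH_K)^{\oplus[\St(\mu,J_\mu\setminus K):L(\lambda)]}.
\end{equation}
By \eqref{Ekappa} and \eqref{EgrJ},
\[
\ch I_k=\sum_{J\in\cT}\kappa_J\dim\Phi(Z_JM(\mu))\,\ch Z_JM(\mu)=\sum_{J\in\cT}\kappa_J\ch\gr_kZ_JP.
\]
Summing over $k$ and using Lemma~\ref{Lproj}, we get $\sum_k\ch I_k=\ch Z_\HH P$. Since $\gr_kZ_\HH P$ surjects onto $I_k$ for every $k$, all these surjections are isomorphisms. Refining by \eqref{Elayer} gives the required filtration.

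Finally, a set $K\subseteq J_\mu$ lies in $\cT$ if and only if $J_\mu\setminus K$ contains no member of $\HH_{J_\mu}$. So \eqref{Erec} follows from the filtration in Theorem~\ref{TB}.\qed

\subsection{The stronger form of reciprocity fails}

In \cite[Section 6.2]{KT}, a filtration of $Q\in\OO^\HH$ is called \emph{standard} if there is a single $\HH'$, with $Q\in\OO^{\HH'}\subseteq\OO^\HH$, such that every subquotient has the form $Z_{\HH'}M(\nu)$. Projectives over $\mathfrak{sl}_2^{\oplus n}$ are shown there to have such filtrations.

\begin{prop}\label{Pweak}
Let $\fg=\mathfrak{sl}_4\oplus\mathfrak{sl}_2$, with nodes $1,2,3$ and $4$ respectively. For $\HH=\{\{1,4\}\}$ and $\lambda=s_2s_1s_3s_2\bullet0$, the module $P^\HH(\lambda)$ has no standard filtration.
\end{prop}

\begin{proof}
Put $\mu=\mu_k:=s_2\bullet0$, so that $J_\lambda=J_\mu=\{1,3,4\}$. Recall that $[M(x\bullet0):L(w\bullet0)]=P_{x,w}(1)$. For $w=s_2s_1s_3s_2$, this Kazhdan--Lusztig polynomial is $1+q$ if $x\leq s_2$, and is $1$ for all other $x\leq w$; see \cite[Chapter 8]{Hu}. So $L(\lambda)$ has multiplicities $2,1,1,1$ in $M(y\bullet\mu)$ for $y=1,s_1,s_3,s_1s_3$, and multiplicity $0$ if $4\in\supp y$. By \eqref{EchT}, it occurs once in each of $\St(\mu,\emptyset)$ and $\St(\mu,\{1,3\})$, and in no other $\St(\mu,F)$. Thus, for $Q:=P^\HH(\lambda)$,
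\[
\gr_kQ\cong\MM(\mu,\{\{1,4\}\})\oplus M(\mu,\{4\}).
\]
These summands are indecomposable. They are not isomorphic, since only the first has the weight $s_4\bullet\mu$.

Suppose $Q$ has a standard filtration, for some $\HH'$. In $\OO^{\HH'}$, a surjection $X\to Z_{\HH'}M(\nu)$ splits whenever $\nu$ is maximal in $\wt X$, by lifting the generator. So we may reorder the filtration to have highest weights $\mu_1,\mu_2,\dots$ (with repetitions) from the bottom up. It then refines the filtration $(Q_a)$. By the same splitting, $\gr_kQ$ is a direct sum of copies of $Z_{\HH'}M(\mu)$. This contradicts the Krull--Schmidt theorem.
\end{proof}

\subsection{Concluding remarks and questions}

Theorems~\ref{TA}--\ref{TC} give the multiplicities and the $\fn^-$-homology of the largest highest weight module with any prescribed weight-set. We have not settled the following problems.
\begin{enumerate}
\item There is also a smallest module with a prescribed weight-set \cite[Section 5]{KT}. Its character would be the optimal lower bound in \eqref{Ebounds}. This family contains all $L(\lambda)$, so one should ask for its composition factors.
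\item The differentials in Theorem~\ref{TC} depend on the splittings chosen in Step 3. Do they admit a closed formula?
\item Is \eqref{EBKM} the Euler characteristic of a resolution by Verma modules over every Borcherds--Kac--Moody algebra?
\end{enumerate}

\appendix
\section{Proof of Lemma \ref{Lchain}}\label{App}

Write $\mathcal X=\{X_1,\dots,X_r\}$ and $\mathcal C=\{Z_1\subseteq\dots\subseteq Z_n\}$. We may assume that $Z_n$ is the whole space. For $F\subseteq\{1,\dots,r\}$, put $X_F:=\bigcap_{t\in F}X_t$, with $X_\emptyset=Z_n$. For a subspace $Z$, let $\gr_FZ$ be the image of $Z\cap X_F$ in $X_F/\sum_{G\supsetneq F}X_G$.

In a basis that splits $\mathcal X\cup\{Z_k\}$, the number $\dim\gr_FZ_k$ counts the basis vectors in $Z_k$ that lie in $X_t$ exactly for $t\in F$. Hence
\begin{equation}\label{Ecount}
\sum_F\dim\gr_FZ_k=\dim Z_k,\qquad1\leq k\leq n.
\end{equation}

For each $F$, choose a basis of $\gr_FZ_n$ adapted to the flag $\gr_FZ_1\subseteq\dots\subseteq\gr_FZ_n$. Lift each of its vectors to $Z_k\cap X_F$, where $k$ is least such that the vector lies in $\gr_FZ_k$. By descending induction on $F$, the lifts attached to the sets $G\supseteq F$ span $X_F$. In particular, all the lifts together span $Z_n$. By \eqref{Ecount} there are $\dim Z_n$ of them, so they form a basis, and each $X_t$ is spanned by a subset of it. By \eqref{Ecount} again, $Z_k$ contains at least $\dim Z_k$ of these basis vectors, so it too is spanned by a subset.\qed

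\end{document}
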